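\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\demo}{\hfill$\triangle$}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ld}{\mathcal{L}}
\newcommand{\TT}{\mathfrak{T}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title{\sf A short proof of the invariance theorems\\ for multisymplectic Lie systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\it multisymplectic Lie system} is a $t$-dependent vector field whose values generate a finite-dimensional Lie algebra of Hamiltonian vector fields for a multisymplectic form.
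Gr\`acia, de Lucas, Mu\~noz-Lecanda and Vilari\~no showed that locally automorphic Lie systems carry such forms, and that Casimir elements and invariant multivectors produce, through a tensor coalgebra, invariant tensor fields for all diagonal prolongations.
We derive both results from the Leibniz rule.
The compatible form comes from a primitive of one explicit closed one-form, and no Lie group is needed.
The coproduct is a sum of permutations, and each summand gives an invariant by itself.
For the Schwarz equation, a single summand yields the superposition rule.
\end{abstract}

\section{Introduction}

A {\it Lie system} is a system of ordinary differential equations $\dot x=X_t(x)$ in which all the $X_t$ belong to one finite-dimensional Lie algebra of vector fields, called a {\it Vessiot--Guldberg Lie algebra}. Its general solution can be recovered from finitely many particular ones by a {\it superposition rule}. Such a rule is usually found from constants of motion of the diagonal prolongations $X^{[m]}$, which govern $m$ solutions at once \cite{CGM07,CL11}.

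A geometric structure preserved by the system often supplies these constants algebraically. This has been worked out for Poisson \cite{BCHLS13}, Dirac \cite{CGLS14}, $k$-symplectic \cite{LV15} and $k$-contact \cite{LRS25} structures; see also the monograph \cite{LS20}. The multisymplectic case is due to Gr\`acia, de Lucas, Mu\~noz-Lecanda and Vilari\~no \cite{GLMV}. Their main result has two parts.
\begin{itemize}
\item[(A)] A locally automorphic Lie system admits a compatible multisymplectic form. Its invariant forms are those with constant coefficients in a frame of Lie symmetries, and coadjoint invariants provide such forms \cite[Theorems 4.9, 4.11, Corollary 4.12]{GLMV}.
\item[(B)] Let $C$ be a Casimir element or an invariant multivector of a Lie--Hamilton algebra of a multisymplectic Lie system $X$. Then the iterated coproduct of $C$, realised as a tensor field, is an invariant of $X^{[m]}$ \cite[Theorem 5.4, Corollary 5.9]{GLMV}.
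\end{itemize}

In \cite{GLMV}, part (A) is obtained by integrating the Vessiot--Guldberg Lie algebra to a Lie group and to an action of that group, and then transporting left-invariant forms. The later work \cite{LGRRV22} follows the same route. Part (B) is obtained by building module structures on tensor powers of two algebras, proving by induction that the iterated coproducts are equivariant, restricting them to symmetric and antisymmetric tensors through coset decompositions of the symmetric group, and prolonging the multisymplectic structure. We know of no other proof of (B).

Our aim is to prove both parts directly. For (A), the trace of the adjoint representation defines a closed one-form, and the exponential of a primitive is the density of a compatible volume form (Theorem~\ref{th:volume}). Thus neither a group nor the Lie symmetries are required to find a multisymplectic structure. The description of the invariant forms follows by evaluating the Leibniz rule on two frames (Theorem~\ref{th:forms}). For (B), we place the factors of $C$ on the $m$ copies of the manifold in an arbitrary way. Every placement is invariant by the Leibniz rule, and the coproduct only adds up such placements (Theorem~\ref{th:main}). This proves more than (B).

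Several ingredients are known. The trace form represents a modular class in the sense of \cite{ELW99}. A trace criterion for compatible structures on the plane, and the use of Casimir elements as tensor fields, appear in \cite[Sections 3, 4]{BHLS15}. Coproducts were applied to Lie systems in \cite{BCHLS13}, and their expansion over words is classical \cite[Chapter 1]{Re93}. The equivariance relation \eqref{eq:equiv} also underlies the proof in \cite{GLMV}. Finally, the existence of local frames of symmetries, which we prove only for completeness, is obtained from the flat connection of Bl\'azquez-Sanz and Casale \cite[Section 3]{BC17}; on a Lie group this is a Cartan--Schouten connection. What we contribute is the shorter derivation of (A) and (B), and the term-by-term form of (B).

Section~2 fixes the notation. Section~3 proves (A), and Section~4 proves (B) and applies it to the Schwarz equation. The two proofs are independent, and neither uses a result of \cite{GLMV}. Section~5 compares them with the original ones. The Appendix constructs the frames of symmetries.

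\section{Basic concepts and notation}

All objects are real and smooth, and $N$ is a connected manifold of dimension $n\geq2$. We write $\TT(N)$ for the algebra of covariant tensor fields on $N$.

\subsection{Lie systems and their invariants}

We denote a Lie system by $(N,X,V)$, where $V$ is a Vessiot--Guldberg Lie algebra. A tensor field $T$ is an {\it invariant} of $X$ if $\Ld_{X_t}T=0$ for all $t$. The local flow $F_t$ of $X$ then preserves $T$, because $\frac{d}{dt}F_t^*T=F_t^*\Ld_{X_t}T$. We call $T$ {\it $V$-invariant} if $\Ld_ZT=0$ for all $Z\in V$. The $V$-invariant vector fields are the {\it Lie symmetries}, and they form a Lie algebra $\Sym(V)$.

The Lie derivative obeys the Leibniz rule for tensor products and contractions. In particular, for a covariant $p$-tensor field $T$,
\begin{equation}\label{eq:leibniz}
(\Ld_ZT)(U_1,\dots,U_p)=Z\big(T(U_1,\dots,U_p)\big)-\sum_{i=1}^pT(U_1,\dots,[Z,U_i],\dots,U_p).
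\end{equation}

Let $\pi_1,\dots,\pi_m\colon N^m\to N$ be the projections. The {\it diagonal prolongation} of a vector field $Z$ is the vector field $Z^{[m]}$ on $N^m$ that is $\pi_j$-related to $Z$ for every $j$. Hence
\begin{equation}\label{eq:natural}
\Ld_{Z^{[m]}}\pi_j^*T=\pi_j^*\Ld_ZT,\qquad T\in\TT(N).
\end{equation}
The system $X^{[m]}$ is obtained by prolonging each $X_t$.

\subsection{Multisymplectic Lie systems}

A closed $k$-form $\Theta$ is {\it multisymplectic} if $u\mapsto\iota_u\Theta$ is injective on every tangent space. Volume forms are examples. A vector field $Z$ is {\it Hamiltonian} if $\iota_Z\Theta$ is exact. It is {\it locally Hamiltonian} if $\iota_Z\Theta$ is closed, that is, if $\Ld_Z\Theta=0$. The forms $\iota_Z\Theta$ carry the Lie bracket
\begin{equation}\label{eq:bracket}
\{\iota_Z\Theta,\iota_W\Theta\}=\iota_{[W,Z]}\Theta .
\end{equation}

\begin{definition}[\cite{GLMV}]
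We call $(N,\Theta,X)$ a {\it (locally) multisymplectic Lie system}, and $\Theta$ {\it compatible} with $X$, if the $X_t$ generate a finite-dimensional Lie algebra of (locally) Hamiltonian vector fields. A {\it Lie--Hamilton algebra} of the system is a finite-dimensional Lie algebra $\mathfrak M$, for the bracket \eqref{eq:bracket}, that contains every $\iota_{X_t}\Theta$.
\end{definition}

\section{Invariant forms for locally automorphic Lie systems}

In this section $(N,X,V)$ is {\it locally automorphic}, which means that a basis $X_1,\dots,X_n$ of $V$ is a frame of $\mathrm TN$. Let $\eta^1,\dots,\eta^n$ be the dual frame.

\subsection{Compatible volume forms}

Consider the forms
\[
\Theta_0=\eta^1\wedge\dots\wedge\eta^n,\qquad
\tau=\sum_{\alpha=1}^n\Tr(\ad_{X_\alpha})\,\eta^\alpha ,
\]
where the traces are taken on $V$. For $Z\in V$, the function $\tau(Z)=\Tr(\ad_Z)$ is constant.

\begin{theorem}\label{th:volume}
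The form $\tau$ is closed, and $e^f\Theta_0$ is $V$-invariant if and only if $df=\tau$. Consequently, $X$ is a multisymplectic Lie system around every point, and a $V$-invariant volume form exists on all of $N$ if and only if $\tau$ is exact.
\end{theorem}

\begin{proof}
For $Z,W\in V$ we have $d\tau(Z,W)=-\tau([Z,W])=-\Tr[\ad_Z,\ad_W]=0$. Evaluating \eqref{eq:leibniz} on $X_1,\dots,X_n$ gives $\Ld_Z\Theta_0=-\tau(Z)\Theta_0$, so that
\[
\Ld_Z(e^f\Theta_0)=(df-\tau)(Z)\,e^f\Theta_0 .
\]
Since $V$ spans $\mathrm TN$, the first sentence follows. On a coordinate ball, the Poincar\'e lemma provides $f$ and makes the closed forms $\iota_Z(e^f\Theta_0)$ exact. Finally, every volume form on $N$ can be written as $\pm e^f\Theta_0$.
\end{proof}

In particular, $X$ is a locally multisymplectic Lie system on the whole of $N$ if $H^1(N,\mathbb R)=0$. The same holds if $V$ is {\it unimodular}, that is, if $\tau=0$, and then $\Theta_0$ itself is compatible. By \eqref{eq:leibniz}, the $\eta^\alpha$, and hence $\Theta_0$, are also preserved by $\Sym(V)$. This recovers \cite[Corollary 4.12]{GLMV}.

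\subsection{Description of the invariant forms}

The next statement contains \cite[Theorems 4.9 and 4.11]{GLMV}.

\begin{theorem}\label{th:forms}
Let $(N,X,V)$ be a locally automorphic Lie system.
\begin{enumerate}
\item Let $Y_1,\dots,Y_n\in\Sym(V)$ be a frame, with dual frame $\nu^1,\dots,\nu^n$. The $V$-invariant differential forms are exactly the real linear combinations of exterior products of the $\nu^i$.
\item Evaluation identifies the $p$-forms that take constant values on $V^p$ with $\mathsf\Lambda^pV^*$. For $Z\in V$, it turns $\Ld_Z$ into the coadjoint action of $Z$. Thus every coadjoint invariant in $\mathsf\Lambda V^*$ is a $V$-invariant form.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply \eqref{eq:leibniz} with $Z\in V$.

(1) If the $U_i$ are taken among the $Y_j$, the sum vanishes. So $T$ is $V$-invariant if and only if its coefficients $T(Y_{j_1},\dots,Y_{j_p})$ are annihilated by $V$. As $V$ spans $\mathrm TN$ and $N$ is connected, this means that they are constant.

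(2) The identification holds because $X_1,\dots,X_n$ is a frame. If the $U_i$ lie in $V$, the first term on the right of \eqref{eq:leibniz} vanishes. What remains is $-\sum_iT(U_1,\dots,\ad_ZU_i,\dots,U_p)$, the definition of the coadjoint action.
\end{proof}

The frame in part (1) is provided by the following known fact (cf.\ \cite[Lemma 4.7]{GLMV} and \cite[Section 3]{BC17}). The Appendix proves it using linear ordinary differential equations.

\begin{lemma}\label{lem:frame}
A frame of Lie symmetries exists around every point, and on all of $N$ if $N$ is simply connected. If such a frame exists on $N$, it is a basis of $\Sym(V)$, and $\Sym(V)\simeq V$.
\end{lemma}

Global questions are set aside in \cite{GLMV} by a standing convention. The next example shows that the existence assertions in (A) must in general be read locally, so nothing is lost in our formulation.

\begin{example}
On $N=S^1\times\mathbb R$, take the complete vector fields $X_1=\partial_\theta+y\partial_y$ and $X_2=\partial_y$, and put $X_t=X_1+tX_2$. Since $[X_1,X_2]=-X_2$, the system is locally automorphic, and $\tau=-d\theta$ is not exact. On a surface every multisymplectic form is a volume form. By Theorem~\ref{th:volume}, no compatible form exists on all of $N$. By Theorem~\ref{th:forms}, there is no global frame of symmetries either. \demo
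\end{example}

\section{Tensor invariants and superposition rules}

We first recall the objects that occur in (B), and then prove it. The algebraic results of \cite{GLMV} that precede (B) there are recovered afterwards.

\subsection{The invariance theorem}

Let $\g$ be a Lie algebra. It acts on $T(\g)=\bigoplus_r\g^{\otimes r}$ by
\begin{equation}\label{eq:ad}
\ad_v(v_1\otimes\dots\otimes v_r)=\sum_{i=1}^rv_1\otimes\dots\otimes[v,v_i]\otimes\dots\otimes v_r .
\end{equation}
A tensor is {\it $\g$-invariant} if every $\ad_v$ annihilates it. As in \cite{GLMV}, invariant multivectors are regarded as antisymmetric $\g$-invariant tensors, and Casimir elements as symmetric ones. The latter convention rests on the fact that the quotient map $T(\g)\to U(\g)$ restricts to a $\g$-module isomorphism from the symmetric tensors onto $U(\g)$ \cite[Section 2.4]{Di96}. This fact only gives meaning to the statement and is not used in the proof.

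Let $T^{(m)}(\g)=T(\g)\boxtimes\dots\boxtimes T(\g)$ be the tensor product of $m$ copies of $T(\g)$, with multiplication slot by slot. The {\it iterated coproduct} is the unital algebra morphism $\Delta_m\colon T(\g)\to T^{(m)}(\g)$ given on $v\in\g$ by
\[
\Delta_m(v)=v\boxtimes1\boxtimes\dots\boxtimes1+\dots+1\boxtimes\dots\boxtimes1\boxtimes v .
\]
It is the map $\Delta^{(m-1)}$ of \cite{GLMV}, since both are algebra morphisms and they agree on $\g$. A linear map $\phi\colon\g\to\TT(N)$ determines linear maps
\begin{align*}
\Upsilon(v_1\otimes\dots\otimes v_r)&=\phi(v_1)\otimes\dots\otimes\phi(v_r),\qquad \Upsilon(1)=1,\\
\Upsilon^{(m)}(\mathbf t_1\boxtimes\dots\boxtimes\mathbf t_m)&=\pi_1^*\Upsilon(\mathbf t_1)\otimes\dots\otimes\pi_m^*\Upsilon(\mathbf t_m).
\end{align*}
For every word $a=a_1\dots a_r$ in the letters $1,\dots,m$, we also define the {\it placement} $\Phi_a\colon\g^{\otimes r}\to\TT(N^m)$ by
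\[
\Phi_a(v_1\otimes\dots\otimes v_r)=\pi_{a_1}^*\phi(v_1)\otimes\dots\otimes\pi_{a_r}^*\phi(v_r).
\]

\begin{theorem}\label{th:main}
Let $(N,\Theta,X)$ be a locally multisymplectic Lie system, let $\phi\colon\g\to\mathfrak M$ be an isomorphism onto one of its Lie--Hamilton algebras, and let $m\geq1$.
\begin{enumerate}
\item If $C\in\g^{\otimes r}$ is $\g$-invariant, then $\Phi_a(C)$ is an invariant of $X^{[m]}$ for every word $a$ of length $r$.
\item If $C\in T(\g)$ is $\g$-invariant, then $\Upsilon^{(m)}(\Delta_mC)$ is an invariant of $X^{[m]}$. In particular, this holds for Casimir elements and invariant multivectors.
\end{enumerate}
More generally, these tensor fields are preserved by $Z^{[m]}$ for every locally Hamiltonian $Z$ with $\iota_Z\Theta\in\mathfrak M$.
\end{theorem}

\begin{proof}
Fix such a $Z$, for instance $Z=X_t$, and write $\iota_Z\Theta=\phi(v)$. If $\phi(w)=\iota_W\Theta$, then $\Ld_Z\Theta=0$ and \eqref{eq:bracket} give
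\begin{equation}\label{eq:equiv}
\Ld_Z\phi(w)=\iota_{[Z,W]}\Theta=-\phi([v,w]).
\end{equation}
By \eqref{eq:natural} and the Leibniz rule,
\begin{equation}\label{eq:key}
\Ld_{Z^{[m]}}\circ\Phi_a=-\Phi_a\circ\ad_v ,
\end{equation}
which proves (1).

For (2) we may assume $C\in\g^{\otimes r}$, because \eqref{eq:ad} preserves degrees. Multiplying out $\Delta_m(v_1)\cdots\Delta_m(v_r)$ gives one term for each word $a$, namely the term with $v_i$ in slot $a_i$ for all $i$. Read from left to right, it lists the $v_i$ by increasing $a_i$, with ties kept in their original order. Let $\sigma_a$ be this permutation of the factors of $\g^{\otimes r}$, and let $\bar a$ be the nondecreasing rearrangement of $a$. Then
\begin{equation}\label{eq:sum}
\Upsilon^{(m)}(\Delta_mC)=\sum_a\Phi_{\bar a}(\sigma_aC).
\end{equation}
Permutations of the factors commute with \eqref{eq:ad}. So every $\sigma_aC$ is $\g$-invariant, and (1) applies to each summand.
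\end{proof}

\begin{remark}
Part (1) can give invariants that the coproduct loses. If $r=m=2$ and $C$ is antisymmetric, the words $12$ and $21$ cancel in \eqref{eq:sum}, leaving $\pi_1^*\Upsilon(C)+\pi_2^*\Upsilon(C)$. The tensor field $\Phi_{12}(C)$, which couples the two copies of $N$, is nevertheless invariant.
\end{remark}

\subsection{Coalgebras and general representations}

The expansion used above also proves the lemma that occupies the appendix of \cite{GLMV}, although we no longer need that lemma.

\begin{corollary}
Let $E\subset T(\g)$ be the space of symmetric tensors or the space of antisymmetric tensors. Then $\Delta_mE\subset E\boxtimes\dots\boxtimes E$.
\end{corollary}

\begin{proof}
For homogeneous $C\in E$, each term of $\Delta_mC$ is $\sigma_aC=\pm C$, cut into $m$ consecutive blocks. A tensor that is (anti)symmetric in all its factors is so within each block.
\end{proof}

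Theorem 5.4 of \cite{GLMV} allows arbitrary derivations in place of Lie derivatives. Our argument covers this generality too. Let $\TT^{(m)}(N)$ be the real span of the tensor fields $\pi_1^*T_1\otimes\dots\otimes\pi_m^*T_m$, and let $\g$ act on $T^{(m)}(\g)$ by the sum of its actions on the slots.

\begin{proposition}\label{prop:general}
Let $\rho$ be a representation of $\g$ by derivations of $\TT(N)$, and let $\phi\colon\g\to\TT(N)$ be linear with $\phi([v,w])=\rho_v\phi(w)$. Summing the actions of $\rho_v$ on the $m$ slots defines a representation $\rho^{(m)}$ on $\TT^{(m)}(N)$, by derivations of the slotwise product. The map $\Upsilon$ is the only unital algebra morphism extending $\phi$, and $\Upsilon$, $\Upsilon^{(m)}$ and $\Delta_m$ are morphisms of $\g$-modules.
\end{proposition}

\begin{proof}
Evaluate $\pi_1^*T_1\otimes\dots\otimes\pi_m^*T_m$ on a list of vectors tangent to the first copy of $N$, followed by a list tangent to the second, and so on, empty lists being allowed. The result is the product of the values of the $T_j$ on their own lists. Evaluations separate the elements of $\TT(N)$, so their products separate the elements of its $m$-th tensor power over $\mathbb R$. Hence $\TT^{(m)}(N)$ is isomorphic to that tensor power. The slotwise product is therefore well defined, and $\rho^{(m)}$ is the usual tensor product of $m$ copies of $\rho$, which acts by derivations.

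The assertion on uniqueness holds because $\g$ generates $T(\g)$. Replacing $\boxtimes$ by $\otimes$ identifies each summand $\g^{\otimes r_1}\boxtimes\dots\boxtimes\g^{\otimes r_m}$ of $T^{(m)}(\g)$ with the module $\g^{\otimes r}$, where $r=r_1+\dots+r_m$. On this summand $\Upsilon^{(m)}$ equals $\Phi_a$ for a nondecreasing word $a$, and the Leibniz rule gives $\rho^{(m)}_v\circ\Phi_a=\Phi_a\circ\ad_v$, as in \eqref{eq:key}. The case $m=1$ is the claim for $\Upsilon$. Finally, the components of $\Delta_m$ are sums of permutations $\sigma_a$, so they commute with $\ad_v$.
\end{proof}

\subsection{Example: the Schwarz equation}

On $N=\{(x,y,z)\in\mathbb R^3\mid y>0\}$, consider the system
\[
\dot x=y,\qquad \dot y=z,\qquad \dot z=\frac{3z^2}{2y}+2b(t)y .
\]
It is given by $X=X_3+b(t)X_1$, where
\[
X_1=2y\partial_z,\qquad X_2=y\partial_y+2z\partial_z,\qquad X_3=y\partial_x+z\partial_y+\frac{3z^2}{2y}\partial_z .
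\]
These fields form a frame with $[X_1,X_2]=X_1$, $[X_1,X_3]=2X_2$ and $[X_2,X_3]=X_3$. Thus $\tau=0$, and $\Theta_0=dz\wedge dy\wedge dx/(2y^3)$ is compatible. Put $\phi(v_\alpha)=\omega_\alpha=\iota_{X_\alpha}\Theta_0$. Following \cite{GLMV}, we use the Casimir element $C=v_1\otimes v_3+v_3\otimes v_1-2v_2\otimes v_2$ and the Lie symmetries
\[
Y_1=\partial_x,\quad Y_2=x\partial_x+y\partial_y+z\partial_z,\quad Y_3=x^2\partial_x+2xy\partial_y+2(xz+y^2)\partial_z .
\]

By Theorem~\ref{th:main} and \eqref{eq:leibniz}, the values of
\[
\Phi_{12}(C)=\pi_1^*\omega_1\otimes\pi_2^*\omega_3+\pi_1^*\omega_3\otimes\pi_2^*\omega_1-2\,\pi_1^*\omega_2\otimes\pi_2^*\omega_2
\]
on prolonged symmetries are constants of motion of $X^{[2]}$. With $p=z/(2y)$ and $\omega=(\omega_1,\omega_2,\omega_3)$, one finds
\[
\omega(Y_1,Y_2)=-\frac1y(1,p,p^2),\qquad \omega(Y_1,Y_3)=2x\,\omega(Y_1,Y_2)+(0,1,2p).
\]
Let subscripts on coordinates label the two copies of $N$, and assume that $\delta=p_1-p_2\neq0$. On the prolongations of $(Y_1,Y_2,Y_1,Y_2)$, $(Y_1,Y_3,Y_1,Y_2)$ and $(Y_1,Y_2,Y_1,Y_3)$, the tensor field $\Phi_{12}(C)$ takes the values $I$, $2Ik_1$ and $2Ik_2$, where
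\[
I=\frac{\delta^2}{y_1y_2},\qquad k_1=x_1-\frac{y_1}{\delta},\qquad k_2=x_2+\frac{y_2}{\delta}.
\]
These are the constants found in \cite{CGLS14,GLMV}. They satisfy $(x_1-k_1)(x_2-k_2)=-1/I$, so
\[
x_1=k_1-\frac{1}{I\,(x_2-k_2)} .
\]
This relation and its first two $t$-derivatives are the superposition rule.

\section{Conclusions and outlook}

Compatible forms for locally automorphic Lie systems require only the Poincar\'e lemma and the vanishing of the trace of a commutator. The invariant forms are described by \eqref{eq:leibniz}. Lie's third theorem and the integration of infinitesimal actions are not used at any point. The tensor invariants follow from the two identities \eqref{eq:key} and \eqref{eq:sum}. They require no induction on $m$, no restriction of the coproduct to symmetric or antisymmetric tensors, and no multisymplectic form on $N^m$.

The form $\Theta$ enters the proof of Theorem~\ref{th:main} only through \eqref{eq:equiv}. The same proof therefore works for any linear family of covariant tensor fields that transforms in this way. Examples are obtained by contracting the elements of $V$ with any $V$-invariant covariant tensor field. This may be useful for Lie systems that preserve other geometric structures.

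\appendix
\section*{Appendix: proof of Lemma \ref{lem:frame}}

\begin{proof}
As in \cite{BC17}, consider the linear connection
\[
\nabla_UY=\sum_{\alpha=1}^n\eta^\alpha(U)\,[X_\alpha,Y].
\]
Since $\nabla_ZY=[Z,Y]$ for $Z\in V$, its parallel vector fields are the Lie symmetries. Its curvature is a tensor that vanishes on pairs of elements of $V$ by the Jacobi identity, so it is zero. On a coordinate cube $Q$ centred at the origin, the operators $\nabla_i=\nabla_{\partial/\partial x^i}$ therefore commute.

Let $Q_j=\{x\in Q\mid x^{j+1}=\dots=x^n=0\}$. Choose $Y(0)$ arbitrarily. For $j=1,\dots,n$, extend $Y$ from $Q_{j-1}$ to $Q_j$ by solving the linear ordinary differential equation $\nabla_jY=0$. Suppose that $\nabla_iY=0$ on $Q_{j-1}$ for all $i<j$. On $Q_j$ we have $\nabla_j\nabla_iY=\nabla_i\nabla_jY=0$. Thus $\nabla_iY$ solves the same equation with zero initial values, and it vanishes on $Q_j$. By induction, $Y$ is parallel on $Q_n=Q$.

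A parallel field satisfies a linear ordinary differential equation along every curve. On a connected domain it is therefore determined by its value at any one point. It follows that the symmetries extending a basis at the origin form a frame on $Q$, and that a frame of symmetries on a connected domain is a basis of all symmetries there. Hence the germs of symmetries form a covering space of $N$. If $N$ is simply connected, this covering is trivial, and a global frame exists.

Finally, assume that a global frame exists and fix $x\in N$. Each $Y\in\Sym(V)$ agrees at $x$ with exactly one $Z\in V$, and this correspondence is a linear bijection. The bracket of two fields that vanish at $x$ vanishes at $x$. So, for two corresponding pairs,
\[
0=[Y-Z,Y'-Z'](x)=[Y,Y'](x)+[Z,Z'](x).
\]
Thus $Y\mapsto-Z$ is an isomorphism of Lie algebras.
\end{proof}

\end{document}
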